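\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Spec_r}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\card}{card}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bck}[1]{[\![{#1}]\!]}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{{#1}\mid{#2}\}}
\newcommand{\seq}[1]{\langle{#1}\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
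\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title[Real spectra, $\ell$-spectra, and CH]{The real spectrum of real three-space is an $\ell$-spectrum if and only if the Continuum Hypothesis holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real spectra of commutative rings and spectra of unital Abelian lattice-ordered groups ($\ell$-spectra) are known to coincide among second countable spaces. We prove that the real spectrum of $\RR[x,y,z]$ is an $\ell$-spectrum if and only if the Continuum Hypothesis ($\CH$) holds. More generally, the spectrum of a semialgebraic set of dimension at least three over a real closed field~$R$ is an $\ell$-spectrum if and only if $R$ has countable cofinality and at most~$\aleph_1$ elements. For $\RR[x,y]$ the question is independent of~$\ZFC$. Finally, let~$X$ be the spectrum of the unit cube in an o-minimal expansion of $(\RR,<,+)$ in a countable language. Under~$\CH$, $X$ is always an $\ell$-spectrum. If~$\CH$ fails, then~$X$ is an $\ell$-spectrum exactly when the structure is linear, and a spectral subspace of a real spectrum exactly when it is not.
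\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The prime $\ell$-ideals of an Abelian lattice-ordered group (\emph{$\ell$-group})~$G$, with the hull-kernel topology, form a space~$\Spec G$. Any space homeomorphic to one of those is called an \emph{$\ell$-spectrum}. The Stone dual of~$\Spec G$ is the lattice~$\Idc G$ of principal $\ell$-ideals of~$G$, and a lattice isomorphic to some~$\Idc G$ is called \emph{$\ell$-representable}. The problem of recognizing $\ell$-spectra goes back to Mart\'{\i}nez~\cite{Mart}. In the compact case it is the MV-spectrum problem of Mundici \cite[Problem~2]{Mund}.

That problem has always been studied alongside its analogue for the real spectra $\Sper A$ of commutative unital rings. Both kinds of spaces are completely normal, and Delzell and Madden~\cite{DM94} found a completely normal spectral space that is of neither kind. Wehrung~\cite{MV1,RAlg} proved that a second countable completely normal spectral space is of both kinds. He also proved~\cite{Brum} that every real spectrum is a spectral subspace of an $\ell$-spectrum, that some real spectra are not $\ell$-spectra, and that some $\ell$-spectra are not spectral subspaces of real spectra. Plo\v{s}\v{c}ica and Wehrung showed in~\cite{PW1} that a completely normal spectral space with at most~$\aleph_1$ compact open sets is a spectral subspace of an $\ell$-spectrum, and in~\cite{PW2} they determined which of those spaces are $\ell$-spectra (see Theorem~\ref{T:PW} below). Their criterion fails in size~$\aleph_2$, by Wehrung~\cite{Ceva}. Plo\v{s}\v{c}ica~\cite{Plo} found a further obstruction in size~$(2^{\aleph_0})^+$.

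The counterexamples just mentioned were all built for the purpose. The spaces for which the real spectrum was invented, such as $\Sper\RR[x_1,\dots,x_n]$, have~$2^{\aleph_0}$ compact open sets, so those results do not say whether they are $\ell$-spectra. We prove that
\begin{quote}
\emph{$\Sper\RR[x,y,z]$ is an $\ell$-spectrum if and only if $2^{\aleph_0}=\aleph_1$}
\end{quote}
(Corollary~\ref{C:CH}). So the MV-spectrum problem cannot be decided in~$\ZFC$ even for the real spectrum of ordinary three-space. This comes from a $\ZFC$ theorem that solves the problem for all semialgebraic sets of dimension at least three, over all real closed fields~$R$: \emph{the spectrum of such a set is an $\ell$-spectrum iff $R$ has countable cofinality and $\card R\leq\aleph_1$} (Theorem~\ref{T:Main}). The same holds for definable sets in o-minimal expansions of~$R$ in a countable language. Over~$\RR$ we also treat the lower dimensions. The answer is positive for curves, and \emph{independent of~$\ZFC$ for surfaces} (Corollary~\ref{C:Table}).

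Since Baker~\cite{Baker}, Abelian $\ell$-groups have been associated with piecewise linear geometry, as real spectra are with semialgebraic geometry. Our last result (Theorem~\ref{T:Dich}) says that the two classes of spectra separate those geometries exactly when~$\CH$ fails. In that case, \emph{the spectrum of the cube in an o-minimal expansion of $(\RR,<,+)$ in a countable language is an $\ell$-spectrum iff the structure is linear, and a spectral subspace of a real spectrum iff it is not}.

The positive half of Theorem~\ref{T:Main} is an application of~\cite{PW2}. The negative half needs a new obstruction, as our spaces satisfy the conditions of~\cite{PW2} other than the size bound, and are spectral subspaces of $\ell$-spectra. The obstruction is the following. An element~$f$ of a representing $\ell$-group defines a real-valued function on the set of germs of curves along a plane. That function depends only on types over a countable field~$k_f$, which makes it constant near each germ that is generic over~$k_f$. If $\card R\geq\aleph_2$, we find~$f$ and~$g$ such that the set where $f>g$ has a boundary point generic over both~$k_f$ and~$k_g$, and this is absurd.

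The cardinal~$\aleph_2$ enters through the free set arguments of Sierpi\'nski and Kuratowski (see~\cite{Kur}), which Wehrung applied to spectra in~\cite{Brum}. The argument of Section~\ref{S:Lin} borrows from~\cite{Ceva} the idea of exploiting a Ceva configuration.

\section{Basic concepts}\label{S:Basic}

\subsection{Lattices and $\ell$-groups}
Countable sets may be finite. Under Stone duality, spectral subspaces correspond to surjective lattice homomorphisms. A distributive $0$-lattice~$D$ is \emph{completely normal} if for all $a,b\in D$ there are $x,y\in D$ with $a\vee b=a\vee y=x\vee b$ and $x\wedge y=0$. It has \emph{countably based differences} if each set $\setm{x\in D}{a\leq b\vee x}$ has a countable coinitial subset. Every $\ell$-representable lattice has both properties, and the converse holds in small sizes.

\begin{theorem}[Plo\v{s}\v{c}ica and Wehrung~\cite{PW2}]\label{T:PW}
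A completely normal distributive $0$-lattice with countably based differences and at most~$\aleph_1$ elements is $\ell$-representable.
\end{theorem}

We write~$\seq{w}$ for the $\ell$-ideal generated by~$w$. Given a bounded lattice~$D$ and an isomorphism $\iota\colon\Idc G\to D$, we fix $u\in G^+$ with $\iota\seq{u}=1$, and we set $\bck{w>0}=\iota\seq{w\vee0}$ for $w\in G$. Every element of~$D$ has this form, with $w\geq0$.

\begin{lemma}[Folklore]\label{L:Value}
For every maximal ideal~$M$ of~$D$ there is an $\ell$-homomorphism $v\colon G\to\RR$ such that $v(u)=1$ and, for all $w\in G$, $v(w)>0$ iff $\bck{w>0}\notin M$.
\end{lemma}

\begin{proof}
The set $P=\setm{w\in G}{\iota\seq{w}\in M}$ is a maximal $\ell$-ideal. Thus~$G/P$ is totally ordered and Archimedean, and it embeds into~$\RR$ by H\"older's Theorem.
\end{proof}

\subsection{The lattices $\Op S$}
Until the end of Section~\ref{S:Main}, \emph{$R$ is an o-minimal expansion of a real closed field, in a countable language}. Definable means definable with parameters. For a pure real closed field it means semialgebraic, and that case suffices for Corollary~\ref{C:CH}. We write~$|x|$ for the sup norm and~$d$ for the associated distance, with $d(x,\varnothing)=+\infty$.

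We use the following facts from van den Dries~\cite{vdD}: cell decomposition; definable choice; cells are locally closed; $\dim(\overline{Z}\setminus Z)<\dim Z$ for nonempty definable~$Z$; and continuous definable images of closed bounded definable sets are closed and bounded. The definable closure~$\dcl$ is a pregeometry, and its closed sets are the elementary substructures. A tuple is \emph{generic} over an elementary substructure~$k$ if its entries are $\dcl$-independent over~$k$, or equivalently, if every $k$-definable set containing it has nonempty interior.

For a definable set~$S$, let~$\Op S$ be the lattice of all definable relatively open subsets of~$S$. We call its Stone dual the \emph{spectrum of~$S$}. If~$R$ is a pure real closed field and $V\subseteq R^n$ is the zero set of an ideal~$I$ of $R[x_1,\dots,x_n]$, then the spectrum of~$V$ is $\Sper(R[x_1,\dots,x_n]/I)$; see \cite[\S~7.2]{BCR}.

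For $U\in\Op S$, the continuous definable function
\begin{equation}\label{Eq:dU}
d_U(x)=\min\set{1,d(x,S\setminus U)}\qquad(x\in S)
\end{equation}
is positive exactly on~$U$. The sets defined by $d_U>d_V$ and by $d_V>d_U$ show that~$\Op S$ is completely normal.

\begin{lemma}\label{L:Hered}
Suppose that~$\Op S$ is $\ell$-representable. Then so is~$\Op T$ for every definable~$T$ which is open or closed in~$S$, and so is~$\Op R^n$ for $1\leq n\leq\dim S$.
\end{lemma}

\begin{proof}
Let $\Op S\cong\Idc G$ and $w\in G^+$. If $T=\bck{w>0}$, then $\Op T\cong\Idc\seq{w}$. If $T=S\setminus\bck{w>0}$, then $\Op T\cong\Idc(G/\seq{w})$. If $n\leq\dim S$, then a cell of~$S$ contains a definably homeomorphic copy of~$[0,1]^n$. That copy is closed in~$S$, and it has an open subset definably homeomorphic to~$R^n$.
\end{proof}

\section{Countable bases of neighborhoods}\label{S:Pos}

This section checks the remaining hypothesis of Theorem~\ref{T:PW} for~$\Op S$.

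\begin{lemma}\label{L:Dom}
Let~$k$ be a cofinal elementary substructure of~$R$. For every definable $\varphi\colon R^{>0}\to R$ there is a $k$-definable function~$\psi$ such that $\varphi(r)\leq\psi(r)$ for all large enough~$r$.
\end{lemma}

\begin{proof}
Write $\varphi(r)=F(a,r)$, where~$F$ is $k$-definable and $a\in R^m$ is generic over~$k$. By cell decomposition, $a$ lies in an open $k$-definable cell~$C$ such that~$F$ is continuous on $\setm{(x,r)}{x\in C,\ r>\theta(x)}$, for some continuous $k$-definable $\theta\colon C\to R$. For large enough $e\in k$, the closed bounded $k$-definable set
\[
C_e=\setm{x\in C}{|x|\leq e,\ d(x,R^m\setminus C)\geq1/e}
\]
contains~$a$. Set $\psi(r)=\max_{x\in C_e}F(x,r)$ for $r>\max_{C_e}\theta$.
\end{proof}

\begin{proposition}\label{P:Pos}
If~$R$ has countable cofinality, then every~$\Op S$ has countably based differences. If in addition $\card R\leq\aleph_1$, then every~$\Op S$ is $\ell$-representable.
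\end{proposition}

\begin{proof}
The relation $U\subseteq V\cup W$ means that~$W$ contains $U\setminus V$. So it suffices to show that every definable $Y\subseteq R^n$ has a countable coinitial family of definable open neighborhoods. That property is preserved under finite unions, so we may assume that~$Y$ is a cell. The sets
\[
Y_r=\setm{y\in Y}{|y|\leq r,\ d(y,\overline{Y}\setminus Y)\geq1/r}\qquad(r>0)
\]
are then closed and bounded, they increase with~$r$, and they cover~$Y$. Let~$k$ be a countable cofinal elementary substructure over which~$Y$ is defined.

Let $W\supseteq Y$ be open and definable. Then $\mu(r)=\min\set{1,d(Y_r,R^n\setminus W)}$ is positive. By Lemma~\ref{L:Dom}, there are a positive $r_0\in k$ and a $k$-definable~$\psi$ with $\psi(r)\geq1/\mu(r)$ for $r\geq r_0$. The set
\[
\bigcup_{r\geq r_0}\setm{x\in R^n}{d(x,Y_r)<1/\psi(r)}
\]
is open, is $k$-definable, and lies between~$Y$ and~$W$. There are only countably many $k$-definable sets, which proves the first statement. The second follows from Theorem~\ref{T:PW}, as $\card\Op S\leq\card R$.
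\end{proof}

\section{Generic points in the field of germs}\label{S:Germs}

Let~$H$ be the field of germs at~$0^+$ of definable functions $R\to R$, and let~$t$ be the germ of the identity. Then~$H$ is an elementary extension of~$R$, $H=\dcl(R\cup\set{t})$, and $0<t<r$ for every positive $r\in R$. A tuple of germs belongs to the extension~$X(H)$ of a definable set~$X$ iff its values at all small enough $r>0$ belong to~$X$. We endow~$H$ with its order topology.

Throughout this section, $k$ is a countable elementary substructure of~$R$, and~$K$ denotes the countable field $k\seq{t}=\dcl(k\cup\set{t})$. Any finite subset of~$H$ is contained in $\dcl(K,a)$ for some tuple~$a$ from~$R$ which is generic over~$k$.

\begin{definition}
A point $z\in H^n$ is \emph{hidden from~$K$} if all points in some neighborhood of~$z$ have the same type over~$K$ as~$z$. A map~$F$ is \emph{open at~$p$} if it sends every neighborhood of~$p$ onto a neighborhood of~$F(p)$.
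\end{definition}

Points with the same type over~$K$ are sent by a $K$-definable map~$F$ to points with the same type over~$K$. Hence, for such a map,
\begin{equation}\label{Eq:Push}
\text{if $p$ is hidden from $K$ and $F$ is open at $p$, then $F(p)$ is hidden from $K$.}
\end{equation}

\begin{lemma}\label{L:Sard}
Let $F\colon H^m\to H^n$ be $K$-definable, with $n\geq1$, and let~$N_F$ be the set of points at which~$F$ is not open. Then the $K$-definable set~$F[N_F]$ has empty interior.
\end{lemma}

\begin{proof}
Let $\sigma\colon F[N_F]\to N_F$ be a definable section of~$F$. If~$F[N_F]$ has nonempty interior, then~$\sigma$ is continuous on some nonempty open set~$O$. Let $z\in O$. For every neighborhood~$B$ of~$\sigma(z)$, the set~$F[B]$ contains the neighborhood $O\cap\sigma^{-1}[B]$ of~$z$. This contradicts $\sigma(z)\in N_F$.
\end{proof}

A generic point is interior to each $K$-definable set containing it. The next lemma says that a single neighborhood works for all those sets.

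\begin{lemma}\label{L:Hidden}\hfill
\begin{enumerate}[\upshape(1)]
\item Every $a\in R^m$ which is generic over~$k$ is hidden from~$K$, and so generic over~$K$.
\item Every $z\in H^n$ which is generic over~$K$ is hidden from~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $X\subseteq R^{m+1}$ be $k$-definable. Take a $k$-definable cell decomposition compatible with~$X$ and with $R^m\times\set{0}$. The cell of~$R^m$ containing~$a$ is open. By considering the band just above height~$0$ over that cell, we find a positive $r\in R$ such that the box
\[
B=\setm{(x,s)}{|x-a|<r,\ 0<s<r}
\]
is contained in~$X$ or disjoint from~$X$. Let $a'\in H^m$ satisfy $|a'-a|<t$. Then~$(a,t)$ and~$(a',t)$ both belong to~$B(H)$, so $(a,t)\in X(H)$ iff $(a',t)\in X(H)$. As this holds for every~$X$, the points~$a$ and~$a'$ have the same type over~$K$.

(2). Write $z=F(a)$, where~$F$ is $K$-definable and $a\in R^m$ is generic over~$k$. Since~$z$ is generic, Lemma~\ref{L:Sard} gives $z\notin F[N_F]$. Thus~$F$ is open at~$a$, and we conclude by~(1) and~\eqref{Eq:Push}.
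\end{proof}

\begin{lemma}\label{L:Curve}
Let $b\in R\setminus k$ and $c\in k$. Let $\gamma\colon H^{>0}\to H^2$ be definable in~$H$, with $\lim_{s\to0^+}\gamma(s)=(b,c)$ and with $\gamma(s)\notin H\times\set{c}$ for all~$s$. Then there is $s_0\in H^{>0}$ such that~$\gamma(s)$ is hidden from~$K$ for all but countably many $s\in(0,s_0)$.
\end{lemma}

\begin{proof}
Write $\gamma(s)=F(a,s)$, where $F\colon H^{m+1}\to H^2$ is $K$-definable and $a\in R^m$ is generic over~$k$. By Lemma~\ref{L:Sard}, the $K$-definable set
\[
Z=F[N_F]\setminus(H\times\set{c})
\]
has dimension at most~$1$. So $\overline{Z}\setminus Z$ is finite and $K$-definable, hence contained in~$K^2$. Now $b\notin K$ by Lemma~\ref{L:Hidden}(1), and $(b,c)\notin Z$. Therefore $(b,c)\notin\overline{Z}$.

Choose~$s_0$ such that $\gamma(s)\notin Z$ for $0<s<s_0$. For such~$s$ we have $\gamma(s)\notin F[N_F]$, so~$F$ is open at~$(a,s)$. If moreover~$s$ lies outside the countable set $\dcl(K,a)$, then~$(a,s)$ is generic over~$K$. By Lemma~\ref{L:Hidden}(2) and~\eqref{Eq:Push}, $\gamma(s)$ is then hidden from~$K$.
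\end{proof}

\section{Representing lattices of definable open sets}\label{S:Main}

\begin{theorem}\label{T:Main}
Let~$R$ be a real closed field, or an o-minimal expansion of one in a countable language, and let~$S$ be a definable set of dimension at least~$3$. Then~$\Op S$ is $\ell$-representable iff~$R$ has countable cofinality and $\card R\leq\aleph_1$.
\end{theorem}

\begin{proof}
The conditions are sufficient by Proposition~\ref{P:Pos}. Conversely, let $\Op S\cong\Idc G$. By Lemma~\ref{L:Hidden} we may assume that $S=R^2\times R^{>0}$, this set being definably homeomorphic to~$R^3$. Since~$\Op S$ has countably based differences, each point of~$S$ has a countable basis of neighborhoods. Hence~$R$ has countable cofinality. We now assume that $\card R\geq\aleph_2$ and derive a contradiction.

\smallskip
\emph{Step 1. Evaluation at germs.}
For $z\in H^2$, consider the proper ideal
\[
M_z=\setm{U\in\Op S}{(z,t)\notin U(H)}\,.
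\]
If $U\notin M_z$, then~$z$ is the germ of a continuous definable map $\zeta\colon(0,\eps]\to R^2$ such that~$U$ contains $C=\setm{(\zeta(r),r)}{0<r\leq\eps}$. The set~$C$ is closed in~$S$, its complement belongs to~$M_z$, and $U\cup(S\setminus C)=S$. Thus~$M_z$ is a maximal ideal. Lemma~\ref{L:Value} yields an $\ell$-homomorphism $v_z\colon G\to\RR$ with $v_z(u)=1$ and
\begin{equation}\label{Eq:vz}
v_z(w)>0\quad\Longleftrightarrow\quad(z,t)\in\bck{w>0}(H)\qquad(w\in G)\,.
\end{equation}

\emph{Step 2. Two independent parameters.}
Denote by~$x$ and~$y$ the first two coordinates on~$S$. For each $a\in R$ choose $f_a,g_a\in G^+$ such that $\bck{f_a>0}$ is defined by $x>a$ and $\bck{g_a>0}$ by $y>a$. Let~$k_a$ be a countable elementary substructure of~$R$ containing~$a$, over which the sets
\[
\bck{mf_a-nu>0}\quad\text{and}\quad\bck{mg_a-nu>0}\qquad(m,n\in\mathbb{Z})
\]
are all defined. A real number is determined by the rationals below it. So by~\eqref{Eq:vz},
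\begin{equation}\label{Eq:Type}
v_z(f_a)\text{ and }v_z(g_a)\text{ depend only on the type of }z\text{ over }k_a\seq{t}\,.
\end{equation}
Let $A\subseteq R$ have cardinality~$\aleph_1$. Pick $b\in R\setminus\bigcup_{a\in A}k_a$, and then $c\in A\setminus k_b$. Thus $b\notin k_c$ and $c\notin k_b$.

\smallskip
\emph{Step 3. A boundary curve.}
By~\eqref{Eq:vz}, the disjoint sets
\[
W^+=\setm{z\in H^2}{v_z(f_b)>v_z(g_c)}\,,\qquad
W^-=\setm{z\in H^2}{v_z(f_b)<v_z(g_c)}
\]
are open and definable in~$H$. For every $s\in H^{>0}$ we have $(b+s,c)\in W^+$ and $(b,c+s)\in W^-$. Let~$\gamma(s)$ be the first point outside~$W^+$ on the segment from $(b+s,c)$ to $(b,c+s)$. Then $\gamma(s)\in\overline{W^+}\setminus W^+$, so~$\gamma(s)$ is not an endpoint of the segment. Thus the definable map~$\gamma$ avoids both $H\times\set{c}$ and $\set{b}\times H$, and $\gamma(s)\to(b,c)$ as $s\to0^+$.

Apply Lemma~\ref{L:Curve} to~$k_c$, and also, with the coordinates exchanged, to~$k_b$. Every nonempty open interval of~$H$ is uncountable, so some point $z=\gamma(s)$ is hidden from both~$k_b\seq{t}$ and~$k_c\seq{t}$. By~\eqref{Eq:Type}, the functions $z'\mapsto v_{z'}(f_b)$ and $z'\mapsto v_{z'}(g_c)$ are constant near~$z$. This contradicts $z\in\overline{W^+}\setminus W^+$.
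\end{proof}

\begin{corollary}\label{C:CH}
The following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item the Continuum Hypothesis;
\item the real spectrum of every finitely generated $\RR$-algebra is an $\ell$-spectrum;
\item $\Sper\RR[x,y,z]$ is an $\ell$-spectrum \textup{(}equivalently, it is homeomorphic to the prime spectrum of an MV-algebra\textup{)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{P:Pos} gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is trivial, and Theorem~\ref{T:Main} gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{note}
Let~$F$ be an ordered field of cardinality~$\aleph_2$, and let~$R$ be the real closure of~$F(T)$, with $T>F$. The lattice~$\Op R^3$ has~$\aleph_2$ elements and countably based differences. By~\cite{Brum} it is a homomorphic image of an $\ell$-representable lattice, so it is also Cevian in the sense of~\cite{Ceva}. By Theorem~\ref{T:Main} it is not $\ell$-representable. No hypothesis beyond~$\ZFC$ is needed here.
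\end{note}

\section{The real plane}\label{S:Plane}

The proof of Theorem~\ref{T:Main} spends one dimension on the infinitesimal~$t$. In the real plane we replace~$t$ by small rectangles of a prescribed shape. They are provided by the following statement.
\begin{quote}
($\PG$) Every map from $\RR\times\RR$ to a countable set is constant on some product $X\times Y$ of somewhere dense subsets of~$\RR$.
\end{quote}
This is a case of the principle $\PG_2(\aleph_0)$ of Lambie-Hanson and Zucker. By \cite[Theorem~A]{LZ}, it holds after adding $(2^{\aleph_0})^+$ Cohen reals to any model of~$\ZFC$.

In this section~$\RR$ is the pure real field. Suppose that $\Op\RR^2\cong\Idc G$. Each $z\in\RR^2$ defines a maximal ideal $\setm{U}{z\notin U}$ of~$\Op\RR^2$. So by Lemma~\ref{L:Value}, each $w\in G$ defines a real-valued function on~$\RR^2$, which is positive exactly on the open semialgebraic set~$\bck{w>0}$. For $f,g\in G^+$ and a closed semialgebraic set~$C$,
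\begin{equation}\label{Eq:Comp}
C\cap\bck{f>0}\subseteq\bck{g>0}\quad\Longrightarrow\quad
f\leq ng\text{ on }C\text{, for some integer }n>0\,.
\end{equation}
Indeed, if $h\in G^+$ satisfies $\bck{h>0}=\RR^2\setminus C$, then $\seq{f}\subseteq\seq{g+h}$.

Choose $f_b,g_c\in G^+$, positive exactly where $x>b$ and $y>c$ respectively, and set $\rho_{b,c}=g_c/f_b$ on the quadrant $x>b$, $y>c$. For $s,\xi>0$ and an interval $J\subseteq(0,\infty)$, we measure the oscillation of~$\rho_{b,c}$ on a vertical segment by
\[
\omega^s_{b,c}(\xi,J)=\sup\setm{\rho_{b,c}(z)/\rho_{b,c}(z')}{z,z'\in\set{b+\xi}\times(c+\xi^sJ)}\,.
\]

\begin{lemma}\label{L:Jump}
For all $b,c\in\RR$ there are rationals $s>0$ and $q>1$, and a real $A>0$, with the following properties.
\begin{enumerate}[\upshape(1)]
\item For every open interval $J\ni A$, $\omega^s_{b,c}(\xi,J)>q^3$ for all small enough~$\xi$.
\item All but countably many $m>0$ belong to an open interval~$J$ such that $\omega^s_{b,c}(\xi,J)\leq q$ for all small enough~$\xi$.
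\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscripts, and we translate so that $(b,c)=(0,0)$. The open set where $g>f$ contains the positive $y$-axis, and the open set where $g<f$ contains the positive $x$-axis. Hence the semialgebraic function
\[
\varphi(\xi)=\inf\setm{\eta\geq0}{g(\xi,\eta)>f(\xi,\eta)}
\]
is defined and positive for small $\xi>0$, and it tends to~$0$ with~$\xi$. Its Puiseux expansion gives $\varphi(\xi)\sim A\xi^s$, with $A>0$ and with $s>0$ rational. The infimum is not attained, so $\rho(\xi,\varphi(\xi))\leq1$.

By definable choice there is a continuous semialgebraic~$\psi$ on some interval $(0,\eps]$ such that $\varphi(\xi)<\psi(\xi)<(1+\xi)\varphi(\xi)$ and $g>f$ on the graph of~$\psi$. Apply~\eqref{Eq:Comp} to~$f$, to $(g-f)\vee0$, and to the union of that graph with the origin. We obtain~$n$ such that $\rho(\xi,\psi(\xi))\geq1+1/n$ for $0<\xi\leq\eps$. Since $\psi(\xi)\sim A\xi^s$, any rational $q>1$ with $q^3<1+1/n$ satisfies~(1).

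For~(2), let $I\subseteq(0,\infty)$ be a compact interval. On the closed semialgebraic set $\setm{(\xi,m\xi^s)}{0\leq\xi\leq1,\ m\in I}$, both~$f$ and~$g$ vanish only at the origin. By~\eqref{Eq:Comp}, $\rho$ lies between two positive constants on the rest of that set. So finitely many of the semialgebraic sets
\[
\setm{(m,\xi)}{q^j<\rho(\xi,m\xi^s)\leq q^{j+1}}\qquad(j\in\mathbb{Z})
\]
cover $I\times(0,1]$. By cell decomposition, for all but finitely many $m\in I$, one of them contains a box $(m-r,m+r)\times(0,r)$. Letting~$I$ exhaust $(0,\infty)$, we get~(2).
\end{proof}

\begin{theorem}\label{T:Plane}
If~$\PG$ holds, then $\Sper\RR[x,y]$ is not an $\ell$-spectrum.
\end{theorem}

\begin{proof}
Suppose otherwise, and keep the notation above. Given $(b,c)$, let~$s$, $q$, $A$ be as in Lemma~\ref{L:Jump}. Choose $\beta_0,\gamma_0>0$ such that none of the numbers
\[
A+\gamma_0\,,\qquad A(1+\beta_0)^{-s}\,,\qquad(A+\gamma_0)(1+\beta_0)^{-s}
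\]
is an exception in Lemma~\ref{L:Jump}(2). We can then choose open intervals $J_1$, $J_2$, $J_3$ around those three numbers, open intervals $J_0\ni A$, $B\ni\beta_0$, $\Gamma\ni\gamma_0$, all with positive rational endpoints, and a rational $r>0$, such that
\begin{gather}
J_0+\gamma\subseteq J_1\,,\quad(1+\beta)^{-s}J_0\subseteq J_2\,,\quad
(1+\beta)^{-s}(J_0+\gamma)\subseteq J_3\,,\label{Eq:Shape}\\
\omega^s_{b,c}(\xi,J_0)>q^3\,,\qquad\omega^s_{b,c}(\xi,J_i)\leq q\quad(i=1,2,3)\,,\label{Eq:Osc}
\end{gather}
whenever $\beta\in B$, $\gamma\in\Gamma$, and $0<\xi<r$.

Color $(b,c)$ by the tuple $(s,q,r,J_0,\dots,J_3,B,\Gamma)$. There are countably many colors, so~$\PG$ gives a monochromatic product $X\times Y$ of somewhere dense sets. Pick $b\in X$ interior to~$\overline{X}$ and $c\in Y$ interior to~$\overline{Y}$. For small enough $\xi>0$, there are $\beta\in B$ and $\gamma\in\Gamma$ such that
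\[
b'=b-\beta\xi\in X\,,\qquad c'=c-\gamma\xi^s\in Y\,,\qquad\xi'=(1+\beta)\xi<r\,.
\]
By~\eqref{Eq:Shape}, the segment $\Sigma=\set{b+\xi}\times(c+\xi^sJ_0)$ is contained in each of
\[
\set{b+\xi}\times(c'+\xi^sJ_1)\,,\quad
\set{b'+\xi'}\times(c+\xi'^sJ_2)\,,\quad
\set{b'+\xi'}\times(c'+\xi'^sJ_3)\,.
\]
On~$\Sigma$ we have $\rho_{b,c}=\rho_{b,c'}\,\rho_{b',c}/\rho_{b',c'}$. The four pairs have the same color, so
\[
\omega^s_{b,c}(\xi,J_0)\leq
\omega^s_{b,c'}(\xi,J_1)\,\omega^s_{b',c}(\xi',J_2)\,\omega^s_{b',c'}(\xi',J_3)\leq q^3\,.
\]
This contradicts~\eqref{Eq:Osc}.
\end{proof}

For curves we use a classical observation (cf.~\cite{Baker}). Let~$f$ and~$g$ be continuous piecewise linear functions on a compact polyhedron. Then
\begin{equation}\label{Eq:PL}
f\text{ vanishes wherever }g\text{ does}\quad\Longleftrightarrow\quad
|f|\leq n|g|\text{ for some integer }n\,.
\end{equation}
To see this, triangulate so that~$|f|$ and~$|g|$ are affine on each simplex, and compare them at the vertices.

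\begin{corollary}\label{C:Table}
Let~$S$ be a real semialgebraic set.
\begin{enumerate}[\upshape(1)]
\item If $\dim S\leq1$, then the spectrum of~$S$ is an $\ell$-spectrum.
\item If $\dim S=2$, then it is an $\ell$-spectrum under~$\CH$ but not under~$\PG$. In particular, whether $\Sper\RR[x,y]$ is an $\ell$-spectrum is independent of~$\ZFC$.
\item If $\dim S\geq3$, then it is an $\ell$-spectrum iff~$\CH$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
In case~(1), by triangulation, we may assume that~$S$ is open in a compact polyhedron~$P$ of dimension at most~$1$. The members of~$\Op P$ are exactly the cozero sets of the continuous piecewise linear functions on~$P$. So~$\Op P$ is $\ell$-representable by~\eqref{Eq:PL}, and Lemma~\ref{L:Hered} applies. The other cases follow from Lemma~\ref{L:Hered}, Proposition~\ref{P:Pos}, and Theorems~\ref{T:Main} and~\ref{T:Plane}.
\end{proof}

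\section{Linear versus nonlinear geometry}\label{S:Lin}

We now prove a counterpart of Theorem~\ref{T:Main} in which the two kinds of spectra exchange roles. A set is \emph{semilinear} if it is a Boolean combination of finitely many affine half-spaces.

\begin{theorem}\label{T:Lin}
Let~$\kk$ be an ordered field with $\card\kk\geq\aleph_2$, and let $Q=(0,1)^3\subseteq\kk^3$. Let~$L$ be a $0,1$-sublattice of the lattice of open semilinear subsets of~$Q$, containing all sets $\setm{x\in Q}{x_i>a}$. Then the Stone dual of~$L$ is not a spectral subspace of any real spectrum.
\end{theorem}

\begin{proof}
Suppose otherwise. By Delzell and Madden \cite[Proposition~3.3]{DM95} (see also \cite[\S~4]{Brum}), every real spectrum is the Brumfiel spectrum of a commutative unital $f$-ring~$F$. The points of that space are the $\ell$-ideals~$P$ for which~$F/P$ is a totally ordered domain, and its compact open sets are the $D(f)=\setm{P}{f\notin P}$ for $f\in F^+$. We thus have a surjective homomorphism~$\pi$ from the lattice of all~$D(f)$ onto~$L$.

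Each $x\in Q$ determines a point~$P_x$ such that $f\notin P_x$ iff $x\in\pi D(f)$. Write~$f(x)$ for the image of~$f$ in~$F/P_x$. For all $f,g\in F$, the set
\[
\bck{f>g}=\setm{x\in Q}{f(x)>g(x)}=\pi D\bigl((f-g)\vee0\bigr)
\]
is open and semilinear. Choose $f_{i,a}\in F^+$ with $\bck{f_{i,a}>0}=\setm{x\in Q}{x_i>a}$, for $i\in\set{1,2,3}$ and $a\in(0,1)$. Consider the set of polynomials
\[
\Phi=\set{T,\ 2T,\ 4T,\ T^2,\ 4T^2}\,.
\]

\emph{Step 1. Choice of a point.}
For $i<j$ and $a_i,a_j\in(0,1)$, fix a finite set of planes such that all the sets
\begin{equation}\label{Eq:UV}
\bck{f_{j,a_j}>p(f_{i,a_i})}\quad\text{and}\quad\bck{p(f_{i,a_i})>f_{j,a_j}}\qquad(p\in\Phi)
\end{equation}
are Boolean combinations of half-spaces bounded by those planes. Those among the planes that do not contain the line $x_i=a_i$, $x_j=a_j$ meet that line in finitely many points. Let $E_{ij}(a_i,a_j)$ be the set of values of the remaining coordinate at those points.

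Take subsets~$A_2$ and~$A_3$ of $(0,1)$, of cardinalities~$\aleph_1$ and~$\aleph_0$ respectively. Pick $a_1\in(0,1)$ outside all $E_{23}(y,z)$ for $(y,z)\in A_2\times A_3$. Next pick $a_2\in A_2$ outside all $E_{13}(a_1,z)$ for $z\in A_3$, and finally pick $a_3\in A_3\setminus E_{12}(a_1,a_2)$. Set $a=(a_1,a_2,a_3)$ and $f_i=f_{i,a_i}$. For each pair $i<j$, every chosen plane through~$a$ contains the corresponding line. Hence there is $\eps>0$ such that, for $\xi\in[0,\eps)^3$ with $(\xi_i,\xi_j)\neq(0,0)$, membership of $a+\xi$ in the sets~\eqref{Eq:UV} depends only on the slope $\xi_j/\xi_i\in[0,\infty]$.

\smallskip
\emph{Step 2. Slopes.}
Fix $i<j$ and $p\in\Phi$. The two sets~\eqref{Eq:UV} give two disjoint open subsets of $[0,\infty]$, each a finite union of intervals. The first contains~$\infty$ and the second contains~$0$. So the complement of the first has a largest element $\lambda_{ij}(p)$, which is a positive element of~$\kk$ and does not belong to the second. Thus, at the points $a+\xi$ with $\xi\in(0,\eps)^3$,
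\[
f_j=p(f_i)\ \text{ if }\xi_j/\xi_i=\lambda_{ij}(p)\,,\qquad
f_j>p(f_i)\ \text{ if }\xi_j/\xi_i>\lambda_{ij}(p)\,.
\]
These two properties determine~$\lambda_{ij}(p)$.

Suppose that $p$, $q$, and $q\circ p$ belong to~$\Phi$, and let $\xi_2/\xi_1=\lambda_{12}(p)$. If $\xi_3/\xi_2=\lambda_{23}(q)$, then $f_3=q(p(f_1))$. If $\xi_3/\xi_2>\lambda_{23}(q)$, then $f_3>q(p(f_1))$. We obtain the Ceva relation
\[
\lambda_{13}(q\circ p)=\lambda_{12}(p)\,\lambda_{23}(q)\,.
\]
Taking $p=T$ or $q=T$, we see that $\mu(p)=\lambda_{ij}(p)/\lambda_{ij}(T)$ does not depend on $(i,j)$. Hence $\mu(q\circ p)=\mu(p)\mu(q)$.

\smallskip
\emph{Step 3. Conclusion.}
We have $4T=(2T)\circ(2T)$ and $T^2\circ(2T)=4T^2=(4T)\circ T^2$. Therefore
\[
\mu(2T)\,\mu(T^2)=\mu(4T^2)=\mu(2T)^2\,\mu(T^2)\,,
\]
so $\mu(2T)=1$. At a point $a+\xi$ with $\xi\in(0,\eps)^3$ and $\xi_2/\xi_1=\lambda_{12}(T)=\lambda_{12}(2T)$, we get $f_1=f_2=2f_1$. So~$f_1$ vanishes there, which contradicts $\xi_1>0$.
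\end{proof}

Call an o-minimal expansion~$\cR$ of $(\RR,<,+)$ \emph{linear} if all its definable sets are semilinear. By Loveys and Peterzil~\cite{LP} together with Peterzil and Starchenko~\cite{PS}, a nonlinear~$\cR$ defines a real closed field on some open interval, compatible with the ordering of that interval. We define~$\Op S$ and the spectrum of~$S$ for~$\cR$ as before.

\begin{theorem}\label{T:Dich}
Let~$\cR$ be an o-minimal expansion of $(\RR,<,+)$ in a countable language, let $n\geq3$, and let~$X$ be the spectrum of~$[0,1]^n$ in~$\cR$. If~$\CH$ holds, then~$X$ is an $\ell$-spectrum. If~$\CH$ fails, then
\begin{enumerate}[\upshape(1)]
\item $X$ is an $\ell$-spectrum iff~$\cR$ is linear;
\item $X$ is a spectral subspace of a real spectrum iff~$\cR$ is not linear.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that~$\cR$ is linear, and let~$G$ be the $\ell$-group of all continuous definable functions on~$[0,1]^n$. Its members are piecewise linear. By~\eqref{Eq:dU} and~\eqref{Eq:PL}, taking cozero sets defines an isomorphism $\Idc G\to\Op[0,1]^n$. If~$\CH$ fails, restriction to $(0,1)^3\times\set{0}^{n-3}$ maps $\Op[0,1]^n$ onto a lattice as in Theorem~\ref{T:Lin}. So~$X$ is then not a spectral subspace of a real spectrum.

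Suppose now that~$\cR$ is not linear, and let~$I$ be an interval carrying a definable real closed field. Fix finitely many parameters defining that field. Let~$R$ be~$I$ endowed with all relations definable over those parameters. This is an o-minimal expansion of a real closed field in a countable language, with countable cofinality and cardinality~$2^{\aleph_0}$. Every real number is a rational linear combination of elements of~$I$, so~$R$ and~$\cR$ define the same subsets of each~$I^m$. For suitable $p\in I$ and a large integer~$N$, the map $x\mapsto p+x/N$ sends~$[0,1]$ into~$I$. Hence~$X$ is the spectrum of an $n$-dimensional set~$S$ definable in~$R$. By Theorem~\ref{T:Main}, $X$ is an $\ell$-spectrum iff~$\CH$ holds.

Finally, let~$A$ be the ring of all continuous definable maps from~$S$ to the field~$R$. Evaluation defines a map $S\to\Sper A$. Taking inverse images under that map is a homomorphism from the lattice of compact open subsets of~$\Sper A$ to~$\Op S$, and it is surjective by~\eqref{Eq:dU}. Thus~$X$ is a spectral subspace of~$\Sper A$.
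\end{proof}

Our arguments leave open the exact set-theoretic strength of two statements.

\begin{problem}
Is it consistent with the failure of~$\CH$ that $\Sper\RR[x,y]$ be an $\ell$-spectrum? Does~$\CH$ imply that the Stone dual of the lattice of all relatively open semilinear subsets of the real cube~$[0,1]^3$ is a spectral subspace of a real spectrum?
\end{problem}

\end{document}
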